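\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Independent sets in hypergraphs of bounded codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $(r+1)$-uniform hypergraph on $n$ vertices in which no $r$-set lies in more than $d$ edges. For fixed $r\ge2$ and all $1\le d=o(n)$, we partition the vertices of $H$ into independent sets of average size at least
\[ (1-o(1))\Bigl((r-1)\,(r-1)!\;\frac nd\log\frac nd\Bigr)^{1/r}. \]
This improves a theorem of Kostochka, Mubayi and Verstra\"ete; for Steiner triple systems their constant $0.417$ becomes $1$. For odd $r$ and every $d$, the bound is within a factor $(r+1)^{1/r}$ of the least possible independence number. For even $r$ we prove that the lower bound on the independence number doubles when $d/n$ is a small constant. We also find the asymptotic value of the logarithm of the least number of independent sets when $d=n^{o(1)}$. The method proves conjectures of Molloy and of Dhawan, Methuku and Vo on coloring linear hypergraphs.
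\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(r+1)$-graph} is a hypergraph whose edges all have $r+1$ vertices, and its \emph{maximum $r$-degree} is the largest number of edges through a set of $r$ vertices. When this number is at most one we speak of a \emph{partial Steiner system}. A set of vertices is \emph{independent} if no edge lies inside it. We write $\cI(H)$ for the family of independent sets of $H$, $\alpha(H)$ for the largest size of such a set, and $\chi(H)$ for the least number of them which cover all the vertices.

Work of Phelps and R\"odl~\cite{PR} and of R\"odl and \v{S}i\v{n}ajov\'a~\cite{RS} shows that the least independence number of a partial Steiner system on $n$ vertices has order $(n\log n)^{1/r}$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} allowed any maximum $r$-degree $d<n/(\log n)^{3r^2}$, and proved
\begin{equation}\label{kmv}
\alpha(H)\gtrsim\Bigl(\frac{(r-1)!}{-(3r-1)2^r\log(1-2^{-r})}\cdot\frac nd\log\frac nd\Bigr)^{1/r}.
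\end{equation}
Lo and Zhao~\cite{LZ} extended this to $d$ linear in $n$, and Li and Postle~\cite{LP} gave a coloring version with the same order of magnitude. Here we are concerned with the leading constant.

\subsection{Main Theorem}

Throughout the paper $r\ge2$ is fixed, and
\[ k=k(n,d)=c_r\Bigl(\frac nd\log\frac nd\Bigr)^{1/r}\qquad\text{where}\qquad c_r=\bigl((r-1)\,(r-1)!\bigr)^{1/r}. \]

\begin{theorem}\label{main}
Let $H$ be an $(r+1)$-graph on $n$ vertices with maximum $r$-degree at most $d$, where $d\ge1$. Then, as $n/d\to\infty$,
\[ \alpha(H)\ \ge\ \frac{n}{\chi(H)}\ \gtrsim\ k\qquad\text{and}\qquad \log|\cI(H)|\ \gtrsim\ \frac{r-1}{r+1}\,k\log\frac nd. \]
\end{theorem}

The first bound exceeds (\ref{kmv}) by a factor of more than $((r-1)(3r-1))^{1/r}$. For Steiner triple systems it gives $\alpha(H)\gtrsim\sqrt{n\log n}$, where (\ref{kmv}) gives about $0.417\sqrt{n\log n}$. It also improves the bound $\chi(H)\lesssim\sqrt{7n/\log n}$ of Dhawan, Methuku and Vo~\cite{DMV} by a factor $\sqrt7$.

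To discuss sharpness, let $f_r(n,d)$ be the least independence number of an $n$-vertex $(r+1)$-graph with maximum $r$-degree at most $d$.

\begin{theorem}\label{upper}
Let $d$ be a positive integer and let $n/d\to\infty$.
\begin{itemize}
\item[1.] If $\log d\ll\log n$, then some $n$-vertex $(r+1)$-graph $H$ with maximum $r$-degree at most $d$ satisfies
\[ \alpha(H)\lesssim(r+1)^{1/r}k\qquad\text{and}\qquad\log|\cI(H)|\sim\frac{r-1}{r+1}\,k\log\frac nd, \]
and almost all of its independent sets have size $(1+o(1))k$.
\item[2.] For all $d$, we have $f_r(n,d)\lesssim(r+1)^{1/r}k$ if $r$ is odd, and $f_r(n,d)\lesssim2(r+1)^{1/r}k$ if $r$ is even.
\end{itemize}
\end{theorem}

So the counting bound in Theorem~\ref{main} has the right constant, and $c_r$ cannot be raised in any bound on the size of a typical independent set. Counting bounds of this order for linear hypergraphs are due to Cooper, Dutta and Mubayi~\cite{CDM}. For the largest independent set a factor $(r+1)^{1/r}$ remains, and we do not close this gap. In particular, we do not settle the conjecture of Eustis and Verstra\"ete~\cite{EV} (see also~\cite{VW}) that their bound $f_2(n,1)\lesssim\sqrt{3n\log n}$ is tight.

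\subsection{Parity and codegree Tur\'an densities}

The dependence on parity in Theorem~\ref{upper} comes from a blowup described by Lo and Zhao~\cite{LZ}. We show that the extra factor of two also appears in the lower bound.

\begin{theorem}\label{even}
Let $r$ be even and $\eps>0$. If $\delta>0$ is small enough in terms of $r$ and $\eps$, and $n$ is large enough in terms of $r$, $\eps$ and $\delta$, then
\[ f_r(n,\delta n)\ge(2-\eps)\,c_r\Bigl(\frac1\delta\log\frac1\delta\Bigr)^{1/r}. \]
\end{theorem}

Since $2>(r+1)^{1/r}$, it follows that for even $r$ no single constant gives the asymptotic value of $f_r(n,d)/k$ for all $d$.

The \emph{codegree Tur\'an density} $\gamma(K_t^{(r+1)})$ is the limit, as $n\to\infty$, of $1/n$ times the largest minimum $r$-degree of an $n$-vertex $(r+1)$-graph with no complete subgraph on $t$ vertices.

\begin{corollary}\label{turan}
Let $b_r=1$ for odd $r$ and $b_r=2^r$ for even $r$. Then, as $t\to\infty$,
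\[ b_r(r-1)\,r!\,\frac{\log t}{t^r}\ \lesssim\ 1-\gamma(K_t^{(r+1)})\ \lesssim\ b_r(r-1)\,(r+1)!\,\frac{\log t}{t^r}. \]
\end{corollary}

These bounds differ by a factor $r+1$, while those in~\cite{LZ} differ by about $3r^3b_r$. Lo and Zhao suggested that the true coefficient is asymptotic to $(r+1)(r+1)!$ for large $r$. The corollary rules this out for even $r$.

\subsection{Linear hypergraphs}

Theorem~\ref{main} is deduced from a result on hypergraphs of given maximum degree. Let $\Delta_j(H)$ be the largest number of edges through a $j$-set, and let $L(v)=\{e\setminus\{v\}:v\in e\in H\}$ be the \emph{link} of $v$. Call an $(r+1)$-graph $H$ \emph{$(\Delta,\sigma)$-sparse} if
\[ \Delta_1(H)\le\Delta,\qquad \Delta_j(H)\le\sigma\Delta^{(r+1-j)/r}\quad(2\le j\le r),\qquad |L(u)\cap L(v)|\le\sigma\Delta\quad(u\ne v). \]
A hypergraph is \emph{linear} if $\Delta_2(H)\le1$. A linear $(r+1)$-graph with $\Delta_1(H)\le\Delta$ is $(\Delta,\Delta^{-1/r})$-sparse.

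\begin{theorem}\label{color}
Let $H$ be a $(\Delta,\sigma)$-sparse $(r+1)$-graph, where $\Delta\to\infty$ and $\sigma=O((\log\Delta)^{-C})$ for every fixed $C$. Then
\[ \chi(H)\lesssim\Bigl(\frac{r\Delta}{\log\Delta}\Bigr)^{1/r}. \]
In particular this holds for all linear $(r+1)$-graphs of maximum degree at most $\Delta$.
\end{theorem}

For linear hypergraphs the order of magnitude is due to Frieze and Mubayi~\cite{FM}, following~\cite{AKPSS,DLR} for the independence number. The constant in Theorem~\ref{color} corresponds to the \emph{shattering threshold} of random hypergraphs. For hypergraphs of girth at least five this threshold was recently reached by Dhawan, Methuku and Vo~\cite{DMV} and by Yu and Zhang~\cite{YZ1}, and a fractional version allowing triangles is in~\cite{YZ2}. For all linear hypergraphs, the bound in~\cite{DMV} is larger than ours by a factor $((4r-1)/(r-1))^{1/r}$. The last assertion of Theorem~\ref{color} is conjectured there. It contains a conjecture of Molloy on $3$-graphs of girth at least four, also recorded in~\cite{DMV}.

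The sparsity conditions are modeled on those of Bennett and Bohman~\cite{BB} for the random greedy algorithm. Under the analogous condition for graphs, Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} found independent sets at the shattering threshold. Conditions of the same kind appear in recent work of Schillewaert and Verstra\"ete~\cite{SV} on maximal independent sets. They construct Steiner triple systems in which every maximal independent set has size at least $(1-o(1))\sqrt{n\log n}$, and their work may overlap with the bound on $\alpha(H)$ implied by Theorem~\ref{color}. Note that Theorem~\ref{main} has no hypothesis on common links.

\subsection{Organization}

Section~\ref{tools} collects the probabilistic tools, and Section~\ref{constructions} gives the constructions for Theorem~\ref{upper}. Section~\ref{sketch} outlines the main argument for triple systems. We build a random independent set in Section~\ref{process} and use it to prove Theorem~\ref{color} in Section~\ref{coloring}. Theorem~\ref{main} is proved in Section~\ref{mainproof}, and Theorem~\ref{even} and Corollary~\ref{turan} in Section~\ref{dense}.

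\subsection{Notation}

The subgraph of $H$ induced by $X$ is $H[X]$. Distances in $H$ are measured in the graph which joins two vertices when they share an edge. Logarithms are natural. We write $f\lesssim g$ for $f\le(1+o(1))g$ and $f\ll g$ for $f=o(g)$. Implied constants may depend on $r$ and on fixed parameters such as $\eps$. When $\Delta\to\infty$, a quantity is called \emph{tiny} if it is $O((\log\Delta)^{-C})$ for every fixed $C$.

\section{Concentration bounds and the Local Lemma}\label{tools}

We quote Freedman's inequality~\cite{Fr} and the Local Lemma (see~\cite[Chapter 5]{AS}).

\begin{lemma}\label{freedman}
Let $(M_i)$ be a martingale with $M_0=0$, whose increments are at most $b$ in absolute value and whose conditional variances always sum to at most $V$. Then for $\lambda>0$,
\[ P\bigl(\max_i|M_i|\ge\lambda\bigr)\le2\exp\bigl(-\lambda^2/(2V+2b\lambda)\bigr). \]
\end{lemma}

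\begin{lemma}\label{lll}
Let events $B_a$ be indexed by the vertices of a finite graph, so that $B_a$ is mutually independent of the events whose indices are neither equal nor adjacent to $a$. If numbers $z_a\in[0,1)$ satisfy $P(B_a)\le z_a\prod_{a'\sim a}(1-z_{a'})$ for all $a$, then with positive probability no $B_a$ occurs. In particular the conclusion holds if all degrees are at most $D\ge1$ and all $P(B_a)\le1/(4D)$.
\end{lemma}

Applied to a uniformly random coloring of an $(r+1)$-graph, Lemma~\ref{lll} gives the bound of Erd\H{o}s and Lov\'asz,
\begin{equation}\label{easy}
\chi(H)=O\bigl(\Delta_1(H)^{1/r}+1\bigr).
\end{equation}

\subsection{A moment lemma}

The next lemma is a moment computation of the type used by Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. What matters for us is that it needs no independence. Let $\Delta\to\infty$, and put
\[ m=\lceil(\log\Delta)^4\rceil\qquad\text{and}\qquad\ell=2rm. \]
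Given weights $w:\Omega\to[0,1]$ on a finite set, write $w(Q)=\prod_{x\in Q}w(x)$. For a finite family $\cQ$ of subsets of $\Omega$, with repetitions allowed, define
\[ \mu_Y=\sum_{Q\in\cQ:\,Q\supseteq Y}w(Q\setminus Y),\qquad\mu=\mu_\emptyset,\qquad\mu^*=\max_{Y\ne\emptyset}\mu_Y. \]

\begin{lemma}\label{moment}
Let $R$ be a random subset of $\Omega$ with $P(Q\subseteq R)\le2w(Q)$ whenever $|Q|\le\ell$. Suppose that the members of $\cQ$ have size at most $2r$, and let $X$ count those contained in $R$. If $\mu\le M$ and $\mu^*/M$ is tiny, then for every fixed $\xi>0$,
\[ P\bigl(X\ge(1+\xi)M\bigr)\le e^{-\Omega(m)}. \]
\end{lemma}

\begin{proof}
A set $Z$ of size at most $\ell$ has at most $\ell^{2r}$ nonempty subsets of size at most $2r$. Grouping the sets $Q$ according to $Q\cap Z$, we get
\[ \sum_{Q\in\cQ}w(Q\setminus Z)\le\mu+\ell^{2r}\mu^*\le(1+o(1))M. \]
Now $E(X^m)\le2\sum w(Q_1\cup\dots\cup Q_m)$, where the sum is over $\cQ^m$. Summing over $Q_m,\dots,Q_1$ in turn shows that $E(X^m)\le2((1+o(1))M)^m$. Apply Markov's inequality.
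\end{proof}

\section{Hypergraphs with few independent sets}\label{constructions}

We first show that a random greedy packing misses a given set about as rarely as a binomial random hypergraph of the same density.

\begin{lemma}\label{packing}
Fix $0<\eps<1$. For large $n$ there is a random partial Steiner system $F$ on $n$ vertices such that every set $U$ of size $s$, with $\log n\le s\le n/\log n$, satisfies
\[ P\bigl(U\in\cI(F)\bigr)\le3\exp\Bigl(-\frac{(1-\eps)^3}{n}\binom s{r+1}\Bigr). \]
\end{lemma}

\begin{proof}
Put $\beta=n^{-r}$, $u_i=(1-\beta)^i$, $\pi_i=(1-\eps)\beta/(nu_i^r)$ and $T=\lceil\beta^{-1}\log(1/\eps)\rceil$, so that $\eps/2\le u_T\le\eps$. Initially $F$ is empty and all $r$-sets are \emph{open}. An $(r+1)$-set is open if all its $r$-subsets are.

At step $i$, for $0\le i<T$, we abort if some $r$-set lies in more than $\beta/\pi_i$ open $(r+1)$-sets. Otherwise we make at most one of the following moves. Each open $(r+1)$-set has probability $\pi_i$ of being added to $F$, which closes its $r$-subsets. Each open $r$-set may be closed on its own, with the probability that brings its total chance of closing to exactly $\beta$. The probabilities of all moves sum to at most $\beta\binom nr\le1$, so the step is well defined.

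Let $\cE$ be a family of $j$-tuples of distinct $r$-sets, where $j\le r+1$ and each $r$-set is in at most $c$ tuples. Let $Z_i$ count the tuples which are entirely open after $i$ steps. Two given $r$-sets close at step $i$ with probability at most $\pi_i=O(\beta/n)$, so the conditional expectation of $Z_{i+1}$ is $((1-\beta)^j+O(\beta/n))Z_i$. Thus, until the process ends, $Z_i/u_i^j-|\cE|$ differs by $O(|\cE|/n)$ from a martingale starting at $0$. The difference $Z_i-Z_{i+1}$ lies in $[0,(r+1)c]$ and has conditional mean at most $j\beta|\cE|$. So the martingale has increments $O(c)$ and total conditional variance $O(c|\cE|)$. By Lemma~\ref{freedman}, with probability at least $1-2\exp(-\Omega(|\cE|/c))$,
\begin{equation}\label{track}
(1-\eps)u_i^j|\cE|\le Z_i\le(1+\eps)u_i^j|\cE|\quad\text{at every time $i$ reached by the process.}
\end{equation}

Given an $r$-set $S$, take one tuple for each $v\notin S$, formed by the $r$-subsets of $S\cup\{v\}$ containing $v$. Here $j=r$ and $c=1$. A union bound over $S$ shows that we abort with probability $o(1)$.

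Given $U$, take one tuple for each $(r+1)$-subset of $U$, formed by its $r$-subsets. Here $j=r+1$ and $c=s$, so (\ref{track}) fails with probability $\exp(-\Omega(s^r))$. If it holds and we do not abort, then
\[ \sum_{i<T}\pi_iZ_i\ge\frac{(1-\eps)^2}{n}\binom s{r+1}\sum_{i<T}\beta u_i\ge\frac{(1-\eps)^3}{n}\binom s{r+1}=:y. \]
Step $i$ puts an edge inside $U$ with conditional probability $\pi_iZ_i$. Hence the product of $\exp(\sum_{h<i}\pi_hZ_h)$ and the indicator that $U$ is independent after $i$ steps is a supermartingale. So the probability that we do not abort and $U$ stays independent is at most $e^{-y}+\exp(-\Omega(s^r))$. This is at most $2e^{-y}$, since $y\ll s^r$. Finally, condition on not aborting.
\end{proof}

\subsection{Unions of random packings}

We prove part 1 of Theorem~\ref{upper}. Let $H$ be the union of $d=n^{o(1)}$ independent copies of $F$, where $\eps\to0$ sufficiently slowly. For $s$ as in Lemma~\ref{packing}, the expected number of independent $s$-sets is at most
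\[ 3^d\exp\Bigl(s\log\frac{en}s-(1-o(1))\frac dn\binom s{r+1}\Bigr). \]
Writing $s=zk$ with $z\le2$, this is
\begin{equation}\label{profile}
\exp\Bigl(\Bigl(z-\frac{z^{r+1}}{r+1}+o(1)\Bigr)\frac{r-1}r\,k\log\frac nd\Bigr),
\end{equation}
uniformly in $z$. The bound (\ref{profile}) is trivial for $s<\log n$. By Markov's inequality, with a factor $n$ absorbed into the error term, some outcome $H$ obeys (\ref{profile}) for all $s\le2k$ at once.

The function $z-z^{r+1}/(r+1)$ is negative for $z>(r+1)^{1/r}$, and $(r+1)^{1/r}<2$. This gives the bound on $\alpha(H)$. Its maximum is $r/(r+1)$, attained only at $z=1$. Together with the counting bound in Theorem~\ref{main}, whose proof does not use this section, this gives the other two assertions.

\subsection{Blowups}

We prove part 2, adding edges to a blowup in the manner of~\cite{LZ}. Put $N=n/d$, $t=\lceil d/\log N\rceil$, $d'=\lfloor d/t\rfloor$ and $n'=\lceil n/t\rceil$. Either $t=1$ or $d/t\ge\frac12\log N$. In both cases $n'/d'\sim N$ and $1\le d'\le\log N$. By part 1, there is an $(r+1)$-graph $G$ on $n'$ vertices with maximum $r$-degree at most $d'$ and $\alpha(G)\lesssim(r+1)^{1/r}k$.

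Split $n$ vertices into classes of size at most $t$, one for each vertex of $G$. Let $H$ consist of all transversals of edges of $G$, and all $(r+1)$-sets which meet no class in exactly one vertex. An $r$-set meeting $r$ classes lies only in edges of the first kind, and so in at most $d't\le d$ edges. Other $r$-sets exist only if $t\ge2$. They lie only in edges of the second kind, and the last vertex must come from a class already met, so they lie in at most $rt\le d$ edges.

Let $I\in\cI(H)$. It meets at most $\alpha(G)$ classes. Call two vertices of the same class \emph{twins}. If $r$ is odd, then $I$ cannot contain $(r+1)/2$ disjoint pairs of twins, so $|I|\le\alpha(G)+r$. If $r$ is even and $I$ has three vertices in one class, then the rest of $I$ cannot contain $(r-2)/2$ disjoint pairs of twins, and again $|I|\le\alpha(G)+r$. In the remaining case $|I|\le2\alpha(G)$. This proves Theorem~\ref{upper}.

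\section{Sketch of the proof for triple systems}\label{sketch}

This section is only a guide to what follows. Let $H$ be a Steiner triple system on $n$ vertices, and put $\Delta=n/2$.

\subsection{Step 1: Available vertices}
We grow an independent set $I$ in rounds, and keep a set $A$ of vertices which can still be added. Two vertices of $A$ \emph{conflict} if they form an edge with a vertex of $I$. When $I$ has density $p$, we expect $A$ to have density $q\approx\exp(-\Delta p^2)$, and each vertex to have about $2\Delta pq$ conflicts. A vertex is discarded if it has too many conflicts, or shares too many with another vertex.

\subsection{Step 2: A product bound}
The vertices which are kept survive a round almost independently. By induction, $P(S\subseteq I,\,U\subseteq A)\le2p^{|S|}q^{|U|}$ for all small sets $S$ and $U$. This bound refers to the whole process, with no conditioning on earlier rounds, so errors in the degrees do not accumulate.

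\subsection{Step 3: Discarding is rare}
By the product bound and Lemma~\ref{moment}, a vertex is very unlikely to be discarded while $q/p$ is a positive power of $n$. This allows $p$ to approach $\sqrt{(\log n)/n}$.

\subsection{Step 4: General $d$}
When $d>1$, two vertices may have the same link, and then Step 2 fails. Splitting the vertices at random into slightly more than $d$ parts separates almost all such pairs.

\section{A random independent set}\label{process}

\begin{lemma}\label{key}
Fix $0<\eps<1/(r+1)$. Let $H$ be a $(\Delta,\sigma)$-sparse $(r+1)$-graph with vertex set $V$, where $\Delta\to\infty$ and $\sigma$ is tiny, and put
\[ p=(1-\eps)\Bigl(\frac{\log\Delta}{r\Delta}\Bigr)^{1/r}. \]
Then $H$ has a random independent set $I$ with the following properties.
\begin{itemize}
\item[1.] $P(v\in I)\gtrsim p$, uniformly over $v\in V$.
\item[2.] $P(S\subseteq I)\le2p^{|S|}$ whenever $|S|\le\ell$.
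\item[3.] $I$ is a function of independent random variables attached to the vertices, and the event $v\in I$ depends only on those within distance $O((\log\Delta)^2)$ of $v$.
\end{itemize}
Moreover, $\log|\cI(H)|\gtrsim(\frac1{r+1}-\eps)\,p|V|\log\Delta$.
\end{lemma}

The proof occupies this section. We use a nibble with equalizing coin flips (see~\cite{MR}). Raising the selection probability to offset the loss of available vertices is also the idea behind the weight processes of~\cite{MS,YZ2}.

\subsection{Parameters}

Let $T=\lceil(\log\Delta)^2\rceil$ and $q_0=1$, and define
\[ p_i=\frac{ip}T,\qquad\kappa_i=\frac{\Delta p}T\bigl(rp_i^{r-1}+\eps p^{r-1}\bigr),\qquad q_{i+1}=(1-\kappa_i)q_i, \]
\[ x_i=\frac{q_i}p,\qquad\theta_i=\frac1{Tx_i},\qquad D_i=\frac{\kappa_i}{\theta_i}=\Delta\bigl(rp_i^{r-1}+\eps p^{r-1}\bigr)q_i. \]
For $i\le T$ we have $\kappa_i=O(1/\log\Delta)$ and $D_i=\Theta(x_i\log\Delta)$. Since $\sum_{j<T}\kappa_j^2=O(1)$, comparison of $\sum_{j<i}\kappa_j$ with an integral gives
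\begin{equation}\label{q}
\log\frac1{q_i}\le\Delta p_i^r+\eps\Delta p^r+O(1)\le(1-\eps)\Bigl(\Bigl(\frac iT\Bigr)^r+\eps\Bigr)\frac{\log\Delta}r+O(1).
\end{equation}
Therefore $x_i\ge x_T\ge\Delta^{\eps^2/r-o(1)}$, and $\zeta:=\sigma\log\Delta+1/x_T$ is tiny. We shall use that $\zeta x_i\ge1$, and that by sparsity
\begin{equation}\label{zeta}
\Delta_{y+1}(H)\,p^{r-y}\le\zeta\quad(1\le y<r),\qquad|L(v)\cap L(v')|\,p^r\le\zeta\quad(v\ne v').
\end{equation}

\subsection{The process}

We construct disjoint sets $I_i,A_i$, starting from $I_0=\emptyset$ and $A_0=V$. Suppose these are given for some $i<T$. Let $g_j(v)$ count the members of $L(v)$ with $j$ vertices in $A_i$ and $r-j$ in $I_i$. Let $C(v)$ consist of $v$ and all $u\in A_i$ such that $S\cup\{u\}\in L(v)$ for some $S\subseteq I_i$. Thus $|C(v)|\le g_1(v)+1$. A vertex $v\in A_i$ is \emph{good} if
\begin{itemize}
\item[(G1)] $|C(v)|\le D_i$,
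\item[(G2)] $g_j(v)\le2^{r+1}x_i^j\log\Delta$ for $2\le j\le r$, and
\item[(G3)] $|C(v)\cap C(v')|\le\sqrt\zeta\,D_i$ for all $v'\in A_i\setminus\{v\}$.
\end{itemize}
The other vertices of $A_i$ are \emph{bad}.

In round $i$, form a set $B_i$ by taking each vertex of $A_i$ independently with probability $\theta_i$. For each good $v$, toss an independent coin which shows heads with probability $(1-\kappa_i)(1-\theta_i)^{-|C(v)|}$; this is at most $1$ by (G1). Let $E_v$ be the event that the coin shows heads and $C(v)\cap B_i=\emptyset$. Given the past, it has probability exactly $1-\kappa_i$. Say that $v$ is \emph{blocked} if some member of $L(v)$ lies in $I_i\cup B_i$. Set
\begin{align*}
I_{i+1}&=I_i\cup\{v\in B_i:v\text{ is not blocked}\},\\
A_{i+1}&=\{v\in A_i:v\text{ is good, }E_v\text{ holds, and }v\text{ is not blocked}\}.
\end{align*}
These sets are disjoint because $v\in C(v)$. By induction each $I_i$ is independent, and contains no member of $L(v)$ for $v\in A_i$. We take $I=I_T$.

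The fate of $v$ in one round depends only on the states and the random choices of vertices within distance three of $v$. This proves part 3.

\subsection{The product bound}

We claim that for disjoint sets $S,U$ with $|S|+|U|\le\ell$,
\begin{equation}\label{product}
P(S\subseteq I_i,\ U\subseteq A_i)\le\Lambda_i\,p_i^{|S|}q_i^{|U|},\qquad\text{where }\Lambda_i=\exp\Bigl(\ell^2\sqrt\zeta\sum_{j<i}\kappa_j\Bigr).
\end{equation}
As $\zeta$ is tiny we have $\Lambda_i\le2$, so this implies part 2.

The claim is clear for $i=0$. Condition on the past before round $i$, and suppose that $S'\subseteq A_i$ and that all vertices of $U$ are good. By (G3),
\[ \Bigl|\bigcup_{u\in U}C(u)\Bigr|\ge\sum_{u\in U}|C(u)|-\binom\ell2\sqrt\zeta\,D_i. \]
Using $(1-\theta_i)^{-1}\le e^{2\theta_i}$, we see that $\bigcap_{u\in U}E_u$ has probability at most $(1-\kappa_i)^{|U|}\Lambda_{i+1}/\Lambda_i$. The event $S'\subseteq B_i$ has probability $\theta_i^{|S'|}$. It is disjoint from $\bigcap_{u\in U}E_u$ if $S'$ meets some $C(u)$, and is independent of it otherwise.

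Now sum over the possibilities for $S'=S\setminus I_i$, applying the induction hypothesis to $S\setminus S'$ and $U\cup S'$. This gives
\begin{align*}
P(S\subseteq I_{i+1},\ U\subseteq A_{i+1})&\le\Lambda_{i+1}\sum_{S'\subseteq S}p_i^{|S|-|S'|}q_i^{|S'|+|U|}\theta_i^{|S'|}(1-\kappa_i)^{|U|}\\
&=\Lambda_{i+1}(p_i+q_i\theta_i)^{|S|}q_{i+1}^{|U|}.
\end{align*}
Since $q_i\theta_i=p/T$, this proves (\ref{product}).

\subsection{Bad vertices are rare}

Next we show that for all $v$ and $i<T$,
\begin{equation}\label{bad}
P(v\in A_i\text{ and }v\text{ is bad})\le e^{-\Omega(m)}.
\end{equation}
Let $\Omega=V\times\{\mathsf I,\mathsf A\}$. Give weight $p_i$ to the elements marked $\mathsf I$, and weight $q_i=px_i$ to those marked $\mathsf A$. By (\ref{product}), Lemma~\ref{moment} applies to $R=(I_i\times\{\mathsf I\})\cup(A_i\times\{\mathsf A\})$. Note that a set containing both copies of a vertex never lies in $R$.

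Let $\cQ_j(v)$ consist of all ways of marking a member of $L(v)$ with $j$ marks $\mathsf A$ and $r-j$ marks $\mathsf I$. Then $g_j(v)$ counts the members of $\cQ_j(v)$ inside $R$. For this family $\mu_Y\le1$ if $|Y|=r$, and $\mu_Y\le2^r\Delta_{y+1}(H)p^{r-y}x_i^j$ if $1\le|Y|=y<r$. Hence by (\ref{zeta}),
\begin{equation}\label{single}
\mu\le\binom rj\Delta p_i^{r-j}q_i^j\qquad\text{and}\qquad\mu^*\le2^r\zeta x_i^j.
\end{equation}
Apply Lemma~\ref{moment} with $M=rD_i/(r+\eps)$ when $j=1$, and with $M=2^rx_i^j\log\Delta$ when $j\ge2$. Since $D_i\to\infty$, it shows that (G1) and (G2) fail with probability at most $e^{-\Omega(m)}$.

For (G3), fix $v'\ne v$. Let $\cQ$ contain the set $Q\cup Q'$ once for each pair $Q\in\cQ_1(v)$, $Q'\in\cQ_1(v')$ with the same element marked $\mathsf A$. At least $|C(v)\cap C(v')|-2$ members of $\cQ$ lie in $R$. We claim that this family has $\mu_Y=O(\zeta D_i)$ for every $Y$. We may assume $|Y|\le2r$. Write
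\[ w\bigl((Q\cup Q')\setminus Y\bigr)=w(Q\setminus Y)\,w(Q'\setminus Y'),\qquad\text{where }Y'=Q'\cap(Q\cup Y). \]
For fixed $Q$ there are $O(1)$ possibilities for $Y'$, and each contains the element of $Q'$ marked $\mathsf A$. For fixed $Y'$, the sum of $w(Q'\setminus Y')$ over $Q'$ is therefore at most $\Delta_{|Y'|+1}(H)p^{r-|Y'|}$. This is at most $\zeta$ if $|Y'|<r$, and at most $1$ if $|Y'|=r$.

If $Y\ne\emptyset$, then by symmetry it suffices to consider pairs in which $Q$ meets $Y$. By (\ref{single}), the sum of $w(Q\setminus Y)$ over such $Q$ is $O(\zeta x_i)$, and so $\mu_Y=O(\zeta x_i)$. If $Y=\emptyset$, then the pairs with $Q\ne Q'$ have $|Y'|<r$, so by (\ref{single}) they contribute $O(\zeta D_i)$. The pairs with $Q=Q'$ contribute at most $r|L(v)\cap L(v')|p^rx_i\le r\zeta x_i$. This proves the claim.

Apply Lemma~\ref{moment} with $M=\sqrt\zeta D_i/3$, which tends to infinity. It shows that $|C(v)\cap C(v')|>\sqrt\zeta D_i$ with probability at most $e^{-\Omega(m)}$. Only the $O(\Delta^2)$ vertices $v'$ within distance two of $v$ matter, so (\ref{bad}) follows.

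\subsection{The lower bounds}

Condition on the past before round $i$, and let $v$ be good. By (G2), the probability that $v$ is blocked by a member of $L(v)$ with at least two vertices in $B_i$ is at most
\[ \sum_{j=2}^rg_j(v)\theta_i^j=O\Bigl(\frac{\log\Delta}{T^2}\Bigr)=o(1/T). \]
If $E_v$ holds, then $v$ cannot be blocked in any other way. So $v\in A_{i+1}$ with probability at least $1-\kappa_i-o(1/T)$. Also $v$ is blocked with probability at most $\kappa_i+o(1/T)=o(1)$, independently of the event $v\in B_i$. So $v\in I_{i+1}$ with probability $(1-o(1))\theta_i$.

The bound in (\ref{bad}) is $o(q_T/T)$. Hence the ratio $P(v\in A_i)/q_i$ falls by at most $o(1/T)$ in each round, and stays above $1-o(1)$. It follows that, uniformly in $v$ and $i$,
\begin{equation}\label{join}
P(v\in I_{i+1}\setminus I_i)\gtrsim q_i\theta_i=p/T.
\end{equation}
Summing over $i$ proves part 1.

Finally, for $v\in I$ let $t(v)$ be the round in which $v$ joins $I$. Fix $J\in\cI(H)$ and one of the $T^{|J|}$ maps $\tau:J\to\{0,\dots,T-1\}$. The event that $I=J$ and $t=\tau$ requires $v\in B_{\tau(v)}$ for all $v\in J$, so its probability is at most $\prod_{v\in J}(Tx_{\tau(v)})^{-1}$. Therefore $E(\prod_{v\in I}x_{t(v)})\le|\cI(H)|$. By Jensen's inequality, (\ref{join}) and (\ref{q}),
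\[ \log|\cI(H)|\ge E\Bigl(\sum_{v\in I}\log x_{t(v)}\Bigr)\gtrsim\frac{p|V|}T\sum_{i<T}\log x_i\gtrsim p|V|\Bigl(1-\frac1{r+1}-\eps\Bigr)\frac{\log\Delta}r. \]
This proves Lemma~\ref{key}. \qed

\section{Coloring sparse hypergraphs}\label{coloring}

We remove random independent sets in batches, as Pippenger and Spencer~\cite{PS} did with matchings.

\begin{proof}[Proof of Theorem~\ref{color}]
Fix a small $\eps>0$, and let $p$ and $I$ be as in Lemma~\ref{key}. Take $\lceil\eps/p\rceil$ independent copies of $I$, and let $R$ be the set of vertices lying in none of them. If $|S|\le\ell$, then parts 1 and 2 of the lemma give
\[ P(S\cap I\ne\emptyset)\ge(1-o(1))p|S|-p^2|S|^2=(1-o(1))p|S|. \]
Hence $P(S\subseteq R)\le w^{|S|}$, where $w=e^{-\eps(1-\eps)}$. With all weights equal to $w$, the family $L(v)$ has $\mu\le w^r\Delta$ and $\mu^*\le\Delta^{1-1/r}$. Put $\phi=e^{-\eps(1-2\eps)}>w$. By Lemma~\ref{moment}, the event that more than $\phi^r\Delta$ members of $L(v)$ lie in $R$ has probability at most $e^{-\Omega(m)}$. By part 3 of Lemma~\ref{key}, it is mutually independent of all but $\exp(O((\log\Delta)^3))=e^{o(m)}$ of the other such events. So by Lemma~\ref{lll}, we can delete $\lceil\eps/p\rceil$ independent sets and leave an induced subgraph of maximum degree at most $\phi^r\Delta$.

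Carry out this step with $\phi^{rj}\Delta$ in place of $\Delta$ for $j=0,1,2,\dots$, as long as $\phi^j\ge1/\log\Delta$. This is legitimate, because the hypergraph at stage $j$ is $(\phi^{rj}\Delta,\sigma(\log\Delta)^r)$-sparse and $\log(\phi^{rj}\Delta)\sim\log\Delta$ uniformly in $j$. The number of independent sets deleted is at most
\[ (1+o(1))\sum_{j\ge0}\frac{\eps\phi^j}p=\frac{(1+o(1))\,\eps}{(1-\phi)p}. \]
What remains has maximum degree at most $\Delta/(\log\Delta)^r$. As $r\ge2$, (\ref{easy}) colors it with $o(1/p)$ colors. Since $\eps/(1-\phi)\to1$ as $\eps\to0$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

As in~\cite{DLR,KMV} we pass to random subsets. We need not destroy short cycles, so our subsets can be much larger than theirs. Let $N=n/d\to\infty$; all estimates are uniform in the real number $d\ge1$. Define
\[ K=\bigl\lceil de^{\sqrt{\log N}}\bigr\rceil,\qquad\lambda=\frac dK,\qquad\Delta_0=\frac{\lambda^rN^{r-1}}{r!},\qquad\Delta=(1+\lambda)\Delta_0. \]
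Then $\lambda=N^{-o(1)}$, so $\log\Delta\sim(r-1)\log N$, and $\lambda$ is tiny. Since $n/K=\lambda N$,
\begin{equation}\label{scale}
\frac nK\Bigl(\frac{\log\Delta}{r\Delta}\Bigr)^{1/r}\sim k.
\end{equation}

\begin{lemma}\label{split}
There are disjoint random sets $Y_1,\dots,Y_K\subseteq V(H)$ such that every $H[Y_a]$ is $(\Delta,\sqrt\lambda)$-sparse, and for every $a$, every vertex $v$ and every set $S$,
\[ P(v\in Y_a)\ge(1-2\sqrt\lambda)/K\qquad\text{and}\qquad P(S\subseteq Y_a)\le K^{-|S|}. \]
\end{lemma}

\begin{proof}
Assign the vertices independently and uniformly to $K$ parts. Let $X$ be the part containing $v$, write $L_X$ for links in $H[X]$, and put $h=\lceil\log N\rceil$. Call $v$ \emph{exceptional} if
\begin{itemize}
\item[(i)] $|L_X(v)|>\Delta$, or
\item[(ii)] $\sum_{v'\in X\setminus\{v\}}|L_X(v)\cap L_X(v')|>\sqrt\lambda\,\Delta$, or
\item[(iii)] $|X|>N$ or $\Delta_r(H[X])>h$.
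\end{itemize}
Since $|L(v)|\le\frac dr\binom{n-1}{r-1}$, the mean of $|L_X(v)|$ is at most $\Delta_0$. Counting intersecting pairs in $L(v)$, its variance is at most
\[ \Delta_0\Bigl(1+\sum_{j=1}^{r-1}\binom rj\frac{dn^{r-1-j}}{K^{r-j}}\Bigr)=O(\Delta_0N^{r-2}). \]
By Chebyshev's inequality, (i) has probability at most $N^{-1+o(1)}$. Each member of $L(v)$ lies in at most $d$ links, so the sum in (ii) has mean at most $\lambda\Delta_0$, and (ii) has probability at most $\sqrt\lambda$. Next, $E(|X|)\le1+\lambda N$, so $P(|X|>N)\le2\lambda$. Finally, if $\Delta_r(H[X])>h$, then some $r$-subset of $X$ forms edges with $h$ vertices of $X\setminus\{v\}$. The expected number of such $r$-subsets is at most $N^r\lambda^h\le\lambda$. Altogether, $v$ is exceptional with probability at most $2\sqrt\lambda$.

Let $Y_a$ be the $a$th part with its exceptional vertices removed. The two probability bounds follow by symmetry. For $2\le j\le r$ we have $\Delta_j(H[Y_a])\le hN^{r-j}$, whereas
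\[ \sqrt\lambda\,\Delta^{(r+1-j)/r}=N^{r-j+(j-1)/r-o(1)}. \]
The other two sparsity conditions hold because no vertex of $Y_a$ satisfies (i) or (ii).
\end{proof}

Fix an outcome in which at most $2\sqrt\lambda\,n$ vertices lie outside $Y_1\cup\dots\cup Y_K$. By Theorem~\ref{color} and (\ref{scale}), the hypergraphs $H[Y_a]$ can be colored with disjoint sets of colors using $(1+o(1))n/k$ colors in total. The remaining vertices induce a hypergraph of maximum degree at most $2\sqrt\lambda\,dn^{r-1}$. By (\ref{easy}), they need only $O(\lambda^{1/(2r)}nN^{-1/r}+1)=o(n/k)$ further colors. Thus $\chi(H)\lesssim n/k$.

Some $Y_a$ has at least $(1-o(1))n/K$ vertices. Applying the last assertion of Lemma~\ref{key} to $H[Y_a]$ and letting $\eps\to0$, we obtain
\[ \log|\cI(H)|\gtrsim\frac{k\log\Delta}{r+1}\sim\frac{r-1}{r+1}\,k\log N. \]
This proves Theorem~\ref{main}. \qed

\medskip

For later use, apply Lemma~\ref{key} to the random hypergraph $H[Y_1]$. By (\ref{scale}), for each small fixed $\eps>0$ and all large $N$, this gives a random independent set $I$ of $H$ with
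\begin{equation}\label{spread}
E(|I|)\ge(1-2\eps)k\qquad\text{and}\qquad P(S\subseteq I)\le2(k/n)^{|S|}\quad\text{for }|S|\le2r.
\end{equation}

\section{Dense hypergraphs and codegree Tur\'an densities}\label{dense}

The idea behind Theorem~\ref{even} is that in a very large hypergraph, most vertices have many near twins. We choose an independent set of vertex types using (\ref{spread}), and then take two vertices of each type. The types are supplied by the limit theorem of Elek and Szegedy~\cite{ES}, which we use in the following form.

\begin{lemma}\label{limit}
Every sequence of $(r+1)$-graphs whose orders tend to infinity has a subsequence with the following property. There is a measurable $\{0,1\}$-valued function $h$ of variables $x_A\in[0,1]$, $\emptyset\ne A\subseteq[r+1]$, invariant under permutations of $[r+1]$, such that for every $s$ the subgraph induced by $s$ distinct uniformly random vertices converges in distribution to $\mathbb H_s$. Here $\mathbb H_s$ has vertex set $[s]$, the variables $x_A$ for $\emptyset\ne A\subseteq[s]$ are independent and uniform, and an $(r+1)$-set $f$ is an edge when $h((x_A)_{A\subseteq f})=1$.
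\end{lemma}

\begin{proof}[Proof of Theorem~\ref{even}]
Fix a small $\eps>0$, let $\delta$ be sufficiently small, and put $k=c_r(\delta^{-1}\log\delta^{-1})^{1/r}$. Then $k^r\delta=O(\log k)$. Implied constants depend only on $r$ and $\eps$. Take any sequence of $(r+1)$-graphs with $n\to\infty$ vertices and maximum $r$-degree at most $\delta n$, and let $h$ be given by Lemma~\ref{limit}. Since $\eps$ and the sequence are arbitrary, it suffices to show that for some $s\ge2(1-4\eps)k$, the hypergraph $\mathbb H_s$ is empty with positive probability.

Let $W(x_1,\dots,x_{r+1})$ be the integral of $h$ over all $x_A$ with $|A|\ge2$. Then
\begin{equation}\label{codegree}
g(x_1,\dots,x_r):=\int_0^1W(x_1,\dots,x_r,y)\,dy\le\delta\quad\text{almost everywhere.}
\end{equation}
Indeed, the probability that $[r]$ lies in $j$ edges of $\mathbb H_{r+j}$ is at most $\delta^j$, and by Jensen's inequality it is at least $\int g^j$. Now let $j\to\infty$.

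\medskip\noindent\emph{Choosing the types.}
Divide $[0,1]$ into $M$ equal intervals $J_1,\dots,J_M$, where $M$ is large in terms of $h$, $\delta$ and $\eps$. Let $h_M$ be obtained from $h$ by averaging each singleton variable over its interval, so that $\|h-h_M\|_1\to0$ as $M\to\infty$. Let $G$ consist of the $(r+1)$-sets $e\subseteq[M]$ for which the mean of $W$ on $\prod_{i\in e}J_i$ exceeds $1-\eps$. By (\ref{codegree}), $G$ has maximum $r$-degree at most $\delta M/(1-\eps)$. So (\ref{spread}) gives a random independent set $I$ of $G$ with $E(|I|)\ge(1-3\eps)k$ and $P(S\subseteq I)\le2(k/M)^{|S|}$ for $|S|\le2r$.

Give each $i\in[M]$ two copies, $(i,0)$ and $(i,1)$. For each copy $v$ of $i$, choose $x_v$ uniformly in $J_i$. For each set $A$ of at least two copies, choose $x_A$ uniformly in $[0,1]$. Make these choices independently of each other and of $I$, and use $h$ to define edges on $[M]\times\{0,1\}$. Let $P_x$ denote probability given the singleton variables, and let $\bar f$ be the projection of a set $f$ to $[M]$. For $e\subseteq[M]$ with $2\le|e|\le r+1$, let $B_e$ be the event that some edge projects onto $e$. Then
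\[ P_x(B_e)\le s_e:=\sum_{|f|=r+1,\ \bar f=e}W\bigl((x_v)_{v\in f}\bigr). \]

\medskip\noindent\emph{Three estimates.}
As $r+1$ is odd, every $(r+1)$-set $f$ contains exactly one copy of some index. This is the only place where parity is used. If we fix the other $r$ elements of $f$ and sum over this last one, then by (\ref{codegree}) the expected values of $W$ total at most $2\delta M$. When $|\bar f|=j$, there are $O(M^{j-1})$ choices for the other elements. Hence
\begin{equation}\label{first}
E\Bigl(\sum_{e\subseteq I,\ |e|=j}s_e\Bigr)=O(k^j\delta)\qquad(2\le j\le r+1).
\end{equation}
Next consider distinct $(r+1)$-sets $e,e'\subseteq I$ with $|e\cap e'|\ge2$, so that $|e\cup e'|\le2r$. Summing in the same way over one index of $e\setminus e'$ and one of $e'\setminus e$, we get
\begin{equation}\label{second}
E\Bigl(\sum_{e,e'}s_es_{e'}\Bigr)=O(k^{2r}\delta^2)=O((\log k)^2).
\end{equation}

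Finally, let $e\notin G$ have size $r+1$, and put $b=\frac12\eps^{2^{r+1}}$. For $0\le j\le r+1$, let $F_j$ be the product of $1-h_M((x_A)_{A\subseteq f})$ over those $(r+1)$-sets $f$ with $\bar f=e$ which use copy $0$ of every index after the $j$th. Given the variables $x_A$ that do not involve the $(j+1)$st index, $F_{j+1}$ is a product of two independent copies of $F_j$. Thus $E(F_{j+1})\ge E(F_j)^2$. Since $E(F_0)\ge\eps$, we obtain $E(F_{r+1})\ge2b$. Note that $F_{r+1}$ does not depend on the singleton variables. Replacing $h_M$ by $h$ one factor at a time gives
\[ 1-P_x(B_e)\ge2b-\sum_{|f|=r+1,\ \bar f=e}E_x\bigl(|h-h_M|((x_A)_{A\subseteq f})\bigr). \]
The total of the subtracted terms over all $(r+1)$-sets $e\subseteq I$ has mean $O(k^{r+1}\|h-h_M\|_1)$. So for large $M$, the expected number of $(r+1)$-sets $e\subseteq I$ with $P_x(B_e)>1-b$ is at most $1$.

\medskip\noindent\emph{Deleting a few types.}
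Put $a=\binom{r+1}2$, $C=2(2/b)^a$ and $c=b/(4aC)$. Call $e$ \emph{short} if $|e|\le r$. Call an $(r+1)$-set $e$ \emph{heavy} if $s_e>(\log k)^{-2}$, and \emph{light} otherwise. We pass to a set $I'\subseteq I$ whose subsets satisfy the following conditions.
\begin{itemize}
\item[(a)] $P_x(B_e)\le1-b$ whenever $|e|=r+1$.
\item[(b)] No two heavy sets share two indices.
\item[(c)] For each index, the sum of $s_e$ over the short sets containing it is at most $c$.
\item[(d)] For each pair of indices, the sum of $s_e$ over the light sets containing it is at most $c$.
\end{itemize}
To do so, delete one index for each violation in $I$. The expected number of violations is at most $1$ for (a), is $O((\log k)^6)$ for (b) by (\ref{second}), and is $O(\log k)$ for (c) by (\ref{first}). By (\ref{first}) and (\ref{second}), the squares of the sums in (d) have expected total
\[ O\bigl(k^{r+1}\delta(\log k)^{-2}+(\log k)^2\bigr)=O(k/\log k), \]
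so the expected number of violations of (d) is $O(k/\log k)$. Hence $E(|I'|)\ge(1-4\eps)k$. There is therefore a fixed set $I'$ of at least this size for which (a)--(d) hold on a set of positive measure of the values $(x_v)$, $v\in I'\times\{0,1\}$.

\medskip\noindent\emph{Applying the Local Lemma.}
Fix such values. If $|e|=r+1$, then $B_e$ now depends only on variables $x_A$ with $\bar A\subseteq e$ and $|\bar A|\ge2$. If $e$ is short, then $B_e$ depends only on variables with $\bar A\subseteq e$. So we obtain a dependency graph for the events $B_e$, $e\subseteq I'$, by joining two sets if they share two indices, or if both are short and they intersect.

By (b), every set has at most $a$ heavy neighbors, and a heavy set has none. By (c) and (d), the sum of $s_{e'}$ over the other neighbors $e'$ of any set is at most $(a+r+1)c\le2ac$. Put $z_e=1-b/2$ if $e$ is heavy, and $z_e=Cs_e\le Cc<1$ otherwise. The product of $1-z_{e'}$ over the neighbors which are not heavy is at least $1-2aCc=1-b/2$. Thus
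\[ z_e\prod_{e'\sim e}(1-z_{e'})\ge\begin{cases}(1-b/2)^2\ge1-b&\text{if $e$ is heavy,}\\ Cs_e(b/2)^a(1-b/2)\ge s_e&\text{otherwise.}\end{cases} \]
In both cases this is at least $P_x(B_e)$. By Lemma~\ref{lll}, with positive probability $I'\times\{0,1\}$ contains no edge. Integrating over the singleton variables, we conclude that $\mathbb H_{2|I'|}$ is empty with positive probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{turan}]
Taking complements, $1-\gamma(K_t^{(r+1)})$ is the infimum of those $\delta$ for which $f_r(n,\delta n)<t$ for arbitrarily large $n$. If $\delta=y\,t^{-r}\log t$ with $y>0$ fixed, then as $t\to\infty$,
\[ c_r\Bigl(\frac1\delta\log\frac1\delta\Bigr)^{1/r}\sim\Bigl(\frac{(r-1)\,r!}y\Bigr)^{1/r}t. \]
The upper bound now follows from Theorem~\ref{upper}. The lower bound follows from Theorem~\ref{main} for odd $r$, and from Theorem~\ref{even} for even $r$.
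\end{proof}

\section{Concluding remarks}

$\bullet$ We have determined $f_r(n,d)$ to within a factor $(r+1)^{1/r}+o(1)$ when $r$ is odd, when $d=n^{o(1)}$, and when $d/n$ tends to zero sufficiently slowly. This factor is the analogue of the factor two between Shearer's bound for triangle-free graphs and the independence number of random graphs. By Theorem~\ref{upper}, a better constant in Theorem~\ref{main} would require independent sets larger, by a constant factor, than almost all the independent sets of the hypergraph.

\medskip

$\bullet$ For even $r$ and intermediate $d$, our bounds differ by a further factor of two. The proof of Theorem~\ref{even} gives no explicit bound on $n$ in terms of $\delta$. It would be interesting to know whether its conclusion holds for all $d=n^{1-o(1)}$ with $d\ll n$.

\end{document}
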